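\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\e}{\mathrm{e}}
\newcommand{\case}[1]{\medskip\noindent{\sc Case #1}}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}}

\begin{document}
\title{The Complete Classification of Nonclassical Symmetries with $\tau\neq0$
for a Class of Nonlinear Third Order Partial Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify, for all values of the parameters, the nonclassical symmetries
$\xi\partial_x+\tau\partial_t+\phi\partial_u$ with $\tau\ne0$ of
$$
u_t-\epsilon u_{xxt}+2\kappa u_x=uu_{xxx}+\alpha uu_x+\beta u_xu_{xx}.\eqno{(1)}
$$
The catalogue of Clarkson, Mansfield and Priestley left one case undecided,
because differential elimination exhausted the available memory. We prove, by
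hand, that the determining equations in that case are inconsistent. We also
find a family of symmetries, containing three arbitrary functions, which the
catalogue omits. The classification is then extended from invariant surface
conditions to all first order side conditions $u_t=H(x,t,u,u_x)$, that is, to
nonclassical contact symmetries.
\end{abstract}

\section{Introduction}

The subject of this paper is the family of equations
\begin{equation}
\Delta\equiv u_t-\epsilon u_{xxt}+2\kappa u_x-uu_{xxx}-\alpha uu_x-\beta u_xu_{xx}=0,
\label{eq}
\end{equation}
with constant parameters $\epsilon,\kappa,\alpha,\beta$, now usually named after
Gilson and Pickering \cite{GP}. For $\epsilon=\kappa=0$, $\alpha=1$, $\beta=3$ it
is the Rosenau-Hyman equation \cite{RH}. For $\epsilon=1$ it contains the
Fornberg-Whitham equation \cite{FW} ($\alpha=-1$, $\beta=3$, $\kappa=\frac12$),
the Fuchssteiner-Fokas-Camassa-Holm (FFCH) equation \cite{CH,FF} ($\alpha=-3$,
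$\beta=2$), the Degasperis-Procesi equation \cite{DP} ($\alpha=-4$, $\beta=3$)
and the $b$-family \cite{HS} ($\alpha=-b-1$, $\beta=b$, $\kappa=0$).

Clarkson, Mansfield and Priestley \cite{CMP} catalogued the reductions of
(\ref{eq}) given by Lie's method and by the nonclassical method of Bluman and
Cole \cite{BC}. They treated the determining equations with differential
Gr\"obner bases. For $\tau\ne0$ one case resisted this approach, their
Case~3.2.3:
\begin{equation}
\epsilon=1,\qquad\beta=1,\qquad\tau=1,\qquad\xi=u,\qquad\phi_{uu}\ne0.
\label{open}
\end{equation}
There the intermediate expressions grew to thousands of terms and the
calculation was abandoned. As far as we know, the case has remained open.

Among later studies, Clarkson and Priestley \cite{CP} treated a fourth order
analogue of (\ref{eq}), and Anco and Kara \cite{AK} found that the $b$-family
has no classical contact symmetries beyond its point symmetries. Kunzinger and
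Popovych \cite{KP} developed a general theory of vector fields which, like those
in (\ref{open}), lower the order of an equation. Their results account for the
intractability of the case $\tau=0$, where the order drops to one. They do not
decide (\ref{open}), where it drops to two.

We obtain the following results.
\begin{itemize}
\item[1.] There is no nonclassical symmetry satisfying (\ref{open}), for any
$\alpha$ and $\kappa$.
\item[2.] The nonclassical symmetries with $\tau\ne0$ are exactly the classical
ones and the six families of Theorem~\ref{main}. One family, with three
arbitrary functions, is absent from \cite{CMP}, and another is enlarged.
\item[3.] No further symmetries arise if the invariant surface condition is
replaced by an arbitrary side condition $u_t=H(x,t,u,u_x)$
(Theorem~\ref{contact}). Such side conditions go back to Olver and Rosenau
\cite{OR}; see also \cite{Olver}.
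\end{itemize}

For (\ref{open}) we do not attempt to finish the elimination. We partially
integrate the determining equations, show that a solution would generate a field
of algebraic functions of one variable, and reach a contradiction at a pole of
$\phi_{uu}$. The use of valuations in differential algebra is well established
(cf.\ \cite{Ros}), and the last step resembles the leading order analysis of the
Painlev\'e test \cite{WTC}. The facts we need about absolute values and function
fields are standard \cite{Chev,Lang}.

All functions are locally analytic and may be complex valued, and $f\ne0$ means
that $f$ is not identically zero. After a scaling, which is complex if
$\epsilon<0$, we may take $\epsilon=0$ or $\epsilon=1$. In \S2 we recall the
classical symmetries. The nonclassical symmetries with $\tau\neq0$ are
classified in \S3; since the list in \cite{CMP} is incomplete, every case is
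derived afresh. Contact symmetries are treated in \S4 and the case $\tau=0$ in
\S5, and \S6 contains some concluding remarks.

\section{Classical symmetries}

The Lie point symmetries of (\ref{eq}) were found in \cite{CMP}. For
$\epsilon=0$ they are
\begin{equation}
(c_4t+c_2)(\partial_t+2\kappa\partial_x)+[c_3(x-2\kappa t)+c_1]\partial_x
+(3c_3-c_4)u\partial_u,\qquad\alpha c_3=0,
\label{lie0}
\end{equation}
and for $\epsilon=1$ they are
\begin{equation}
(c_4t+c_2)\partial_t+(c_3t+c_1)\partial_x+(c_3-c_4u)\partial_u,\qquad
(1+\alpha)c_3=2\kappa c_4.
\label{lie1}
\end{equation}
We call a vector field with $\tau=1$ \emph{classical} if it is one of these
divided by $c_4t+c_2$.

\section{Nonclassical symmetries ($\tau\ne0$)}

Write $u_i=\partial_x^iu$, $p=u_1$, $q=u_2$, $r=u_3$, and let $D$ be the total
$x$-derivative. Under a side condition $u_t=H(x,t,u,p)$, equation (\ref{eq})
becomes
\begin{equation}
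R\equiv\epsilon D^2H+ur+\beta pq+(\alpha u-2\kappa)p-H=0.
\label{R}
\end{equation}
Differentiation along the characteristics of the side condition is given by
$$
Q=\partial_t-H_pD+\sum_{i\ge0}(D^iH)\,\partial_{u_i}.
$$
The side condition defines a \emph{nonclassical symmetry} if either $R\equiv0$,
or $R$ contains derivatives of $u$ and $QR$ vanishes when the highest of them is
eliminated by means of $R=0$. For $H=\phi-\xi p$, the field $Q$ is the
prolongation of $\partial_t+\xi\partial_x+\phi\partial_u$, and this is the
criterion of \cite{CM,CMP}.

The coefficient of $r$ in $R$ is $W=u+\epsilon H_p$. When $W\ne0$ the criterion
reads
\begin{equation}
Q(R/W)=\lambda R/W,\qquad\lambda=\partial(Qr)/\partial r.
\label{crit}
\end{equation}

In this section $H=\phi(x,t,u)-\xi(x,t,u)p$, and we put
$$
\ell=1+\alpha,\qquad L=\ell u-2\kappa.
$$
We begin with the calculations for $W=u-\epsilon\xi\ne0$ that are common to
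both values of $\epsilon$. The coefficient of $q^2$ in (\ref{crit}) gives
$\xi_u=0$. Then
\begin{align*}
Qp&=(\phi_u-\xi_x)p+\phi_x,\\
Qq&=(\phi_u-2\xi_x)q+\phi_{uu}p^2+(2\phi_{xu}-\xi_{xx})p+\phi_{xx},\\
Qr&=(\phi_u-3\xi_x)r+3(\phi_{uu}p+\phi_{xu}-\xi_{xx})q+\phi_{uuu}p^3+3\phi_{xuu}p^2\\
&\qquad+(3\phi_{xxu}-\xi_{xxx})p+\phi_{xxx},
\end{align*}
and $R=Wr+\beta pq+Bq+\epsilon\phi_{uu}p^2+Cp+E$, where
$$
B=\epsilon(\phi_u-2\xi_x),\quad
C=\epsilon(2\phi_{xu}-\xi_{xx})+\alpha u-2\kappa+\xi,\quad
E=\epsilon\phi_{xx}-\phi.
$$
Let a dot denote $\partial_t+\xi\partial_x$, so that $QW=\phi-\epsilon\dot\xi$.
The criterion is $QR=\Lambda R$ with $\Lambda=QW/W+\phi_u-3\xi_x$. The
coefficients of $p^3$, $pq$, $q$ and $1$ give
\begin{gather}
W\phi_{uuu}+\beta\phi_{uu}=0,\qquad3W^2\phi_{uu}+\beta(W\phi_u-QW)=0,\label{d1}\\
3W(\phi_{xu}-\xi_{xx})+\beta\phi_x+QB=(\Lambda-\phi_u+2\xi_x)B,\label{d2}\\
W\phi_{xxx}+B\phi_{xx}+C\phi_x+QE=\Lambda E.\label{d3}
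\end{gather}

Differentiating the second equation of (\ref{d1}) with respect to $u$ and using
the first, we find $(\beta-3)\phi_{uu}=0$. If $\beta=3$, then (\ref{d1}) gives
$QW=g/W+FW$, with $g$ and $F$ functions of $x$ and $t$, and so
$\Lambda=2F-3\xi_x$. For $\epsilon=1$ the coefficient of $W^{-4}$ in (\ref{d2})
is $3g^2$. For $\epsilon=0$ the coefficient of $W^{-3}$ in (\ref{d3}) is $g^2$.
Thus $\phi_{uu}=0$ for every $\beta$, and
$$
\phi=FW+\epsilon\dot\xi+G,\qquad\Lambda=2F-3\xi_x+G/W,\qquad\beta G=0,
$$
with $F$ and $G$ functions of $x$ and $t$. The two remaining coefficients, those
of $p^2$ and $p$, give
\begin{gather}
\beta(2F_x-\xi_{xx})=0,\label{d4}\\
W(3F_{xx}-\xi_{xxx})+\beta\phi_{xx}+B(2F_x-\xi_{xx})+QC=(\Lambda-F+\xi_x)C.\label{d5}
\end{gather}

If $G\ne0$, then $\Lambda$ has a pole at $W=0$. In that event (\ref{d2}),
(\ref{d3}) and (\ref{d5}) force $B$, $C$ and $E$ to vanish at $W=0$.

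If $G=0$, the coefficients of $u$ in (\ref{d2}) and (\ref{d5}) give
\begin{equation}
(3+\beta)F_x=3\xi_{xx},\qquad\xi_{xxx}+\alpha\xi_x=0.
\label{ker}
\end{equation}
Together with (\ref{d4}), this leaves two possibilities. Either
$\xi_{xx}=F_x=\alpha\xi_x=0$, or
\begin{equation}
\xi_{xx}\ne0,\qquad F=\mu\xi_x+f(t),\qquad(\beta,\mu)=(0,1)\ \text{or}\ (3,\tfrac12).
\label{alt}
\end{equation}
By (\ref{ker}), $\xi$ is a combination of $1$ and $\e^{\pm\omega x}$, where
$\omega^2=-\alpha$, or is quadratic in $x$ if $\alpha=0$.

\subsection{$\epsilon=0$}

Replacing $x$ by $x-2\kappa t$, we may assume $\kappa=0$. Since $E=-G$ at $W=0$,
we have $G=0$. At $u=0$, equation (\ref{d5}) gives $\xi_t=(F-3\xi_x)\xi$. Under
(\ref{alt}) it would follow that $\xi\xi_x$ is annihilated by
$\partial_x^3+\alpha\partial_x$. This is false, because $\xi\xi_x$ then contains
$\e^{2\omega x}$, $\e^{-2\omega x}$ or $x^3$.

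Hence $\xi_{xx}=F_x=\alpha\xi_x=0$, and (\ref{d3}) gives $F_t=(F-3\xi_x)F$.
Therefore $3\xi_x-F=c_4/(c_4t+c_2)$, and the products of $\xi$ and $F$ with
$c_4t+c_2$ are independent of $t$. These are the classical symmetries
(\ref{lie0}).

\subsection{$\epsilon=1$}

\case{3.2.1} $\xi\ne u$.
Suppose first that $G\ne0$, so that $\beta=0$. Then $B=0$ gives $F=2\xi_x$ and
(\ref{d2}) gives $F_x=\xi_{xx}$, whence $F_x=\xi_{xx}=0$. Since $C$ vanishes at
$W=0$, we have $\ell\xi=2\kappa$ and $C=\alpha W$. Now (\ref{d5}) gives
$\alpha\xi_x=0$, and as $\ell\xi_x=0$ too, we obtain $\xi_x=F=0$. Next, $E=0$
gives $\phi_{xx}=\phi$ and (\ref{d3}) gives $\ell\phi_x=0$. If $\ell\ne0$, then
$\xi$ is constant and $\phi=0$, contrary to $G\neq0$. So
\begin{equation}
\alpha=-1,\quad\beta=\kappa=0,\qquad\xi=f(t),\qquad\phi=g(t)\e^x+h(t)\e^{-x}.
\label{new}
\end{equation}
Conversely, for any $f$, $g$ and $h$ we have $R=(u-f)(r-p)$ and
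$Q(r-p)=\phi_{xxx}-\phi_x=0$, so (\ref{crit}) holds.

Now let $G=0$ and put $S=F+(\beta-2)\xi_x$. At $W=0$, equation (\ref{d2})
becomes
\begin{equation}
\dot S=(F-\xi_x)S.
\label{S}
\end{equation}
Under (\ref{alt}) this would make $\xi\xi_{xx}+(1-\mu)\xi_x^2$ a combination of
$1$, $\xi_x$ and $\xi_{xt}$ with coefficients depending on $t$. The terms in
$\e^{\pm2\omega x}$, or in $x^2$ if $\alpha=0$, rule this out. So $F$ and
$\delta=\xi_x$ depend only on $t$, and $\alpha\delta=0$. With
$C_0=\ell\xi-2\kappa$, what remains of (\ref{d3}) and (\ref{d5}) is
\begin{equation}
\dot F=(F-3\delta)F,\qquad\dot C_0=(F-2\delta)C_0,\qquad
\ddot\xi=(2F-3\delta)\dot\xi+C_0\phi_x,
\label{rest}
\end{equation}
where $\phi_x=\dot\delta+\delta^2-F\delta$.

If $\delta=0$, these give $F=-c_4/(c_4t+c_2)$ and $\xi=(c_3t+c_1)/(c_4t+c_2)$
with $\ell c_3=2\kappa c_4$. These are the classical symmetries (\ref{lie1}).

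If $\delta\ne0$, then $\alpha=0$ and $C_0=\xi-2\kappa$. The second equation of
(\ref{rest}) gives $\dot\delta=(F-3\delta)\delta$. Hence
$$
\dot S=(F-3\delta)S,\qquad\phi_x=-2\delta^2,\qquad
\ddot\xi=(F-2\delta)(2F-5\delta)C_0.
$$
Then (\ref{S}) is equivalent to $S=0$, and the third equation of (\ref{rest}) to
$F=3\delta$. Thus $\beta=-1$, $\delta$ is constant and
$\xi=\delta(x-2\kappa t)+c_2$.

\medskip
In all the remaining cases $\xi=u$, and
\begin{gather*}
R=[(\beta-3)p+\phi_u]q+\phi_{uu}p^2+(2\phi_{xu}+L)p+\phi_{xx}-\phi,\\
Qp=-p^2+\phi_up+\phi_x,\qquad Qq=R-\beta pq-Lp+\phi.
\end{gather*}
If $R$ contains $q$, we solve $R=0$ as $q=Y(x,t,u,p)$, and the criterion is
\begin{equation}
QY+\beta pY+Lp-\phi=0.
\label{Y}
\end{equation}
For $n=\beta-3\ne0$ put $s=-\phi_u/n$. Then $Y=s_up+Y_0+Z/(p-s)$, where
\begin{equation}
Y_0=ss_u+2s_x-L/n,\qquad\phi_{xx}-\phi=n(sY_0-Z).
\label{YZ}
\end{equation}
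The coefficients of $p^2$, $p$, $1$ and $(p-s)^{-2}$ in the partial fraction
expansion of (\ref{Y}) give
\begin{gather}
(\beta-1)s_u=0,\qquad Q(s_u)-nss_u+\beta Y_0+L=0,\label{s1}\\
s_u\phi_x+QY_0+(\beta+1)Z=\phi,\label{s2}\\
ZM=0,\qquad\text{where }M=Qs+(n+1)s^2-\phi_x.\label{s3}
\end{gather}
In particular, for $\beta\neq3$ we can have $\phi_{uu}\ne0$ only if $\beta=1$.

\case{3.2.2} $\xi=u$, $\beta\ne3$, $\phi_{uu}=0$.
Here (\ref{s1}) reads $2\beta s_x=3L/n$, so $\ell=0$ and $\beta s_{xx}=0$. The
$u$-derivatives of (\ref{YZ}) and (\ref{s2}) give $Z_u=s_{xx}-s$ and then
$(\beta+3)s_{xx}=4s$.

If $s\ne0$, then $\beta=0$ and $Z_u=s/3\ne0$, so $M=0$. But $M_u=-2s_x$, and we
get $s=0$ after all. With $s=0$ we have $L=0$, $\phi=(\beta+1)Z$,
$\phi_{xx}=4Z$ and $Z\phi_x=0$. Hence $\phi=0$, $\alpha=-1$ and $\kappa=0$. Then
$Y=0$, and (\ref{Y}) holds.

\case{3.2.3} $\xi=u$, $\beta=1$, $\phi_{uu}\ne0$.
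This is (\ref{open}). We assume that a solution exists and derive a
contradiction in four steps.

\step{1} {\it Partial integration.}
Now $\phi_u=2s$. Define
$$
a=s_u\ne0,\qquad b=a_u,\qquad N=s_x+as+\tfrac12L,\qquad m=\tfrac13M,
$$
so that $Y_0=s_x+N$. Equation (\ref{s1}) becomes $Qa=-as-2N-\frac12L$. Since
$M_u=Qa-s_x$, it follows that $m_u=-N$. Next,
$M_x=Q(s_x)+a\phi_x-2ss_x-\phi_{xx}$, so (\ref{YZ}) and (\ref{s2}) give
\begin{equation}
QN=2sN-3m_x-4Z.
\label{QN}
\end{equation}
If $Z\ne0$, then $m=0$ by (\ref{s3}), so $N=0$, which contradicts (\ref{QN}).
Thus $Z=0$.

Put $\gamma=Qs-m$. Then $\gamma_u=Qa+s_x+2as+N=-L$, so
$$
\gamma=c(x,t)-\tfrac12\ell u^2+2\kappa u
$$
for some function $c$. For the rest of this case we write
$$
c_j=\partial_x^jc\quad(j\ge1),\qquad
c_0=\tfrac12L^2+\ell\gamma=2\kappa^2+\ell c,\qquad h=\phi-c_1.
$$
The definition of $M$ now reads $\phi_x=\gamma-2m-s^2$. Substituting this in
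(\ref{YZ}) gives $m_x-sN=-\frac12h$.

Introduce the vector fields $U=\partial_u$ and $X=\partial_x+s\partial_u$. On
functions of $x$, $t$ and $u$ they satisfy
$$
[U,X]=aU,\qquad[X,Q]=sX-3mU.
$$
We then have
\begin{equation}
\begin{aligned}
Us&=a,&Xs&=N-\tfrac12L,&Qs&=m+\gamma,\\
Ua&=b,&Xa&=N_u-\tfrac12\ell-a^2,&Qa&=-as-2N-\tfrac12L,\\
UN&=N_u,&XN&=s-aN,&QN&=\tfrac32h-sN,\\
UL&=\ell,&XL&=\ell s,&QL&=\ell(h+c_1),\\
Um&=-N,&Xm&=-\tfrac12h,\\
Uh&=2s,&Xh&=\gamma-2m+s^2-c_2,\\
U\gamma&=-L,&X\gamma&=c_1-sL.
\end{aligned}
\label{tab}
\end{equation}
The entries $Xa$ and $XN$ come from applying $[U,X]=aU$ to $s$ and $m$; the
others restate the formulae above.

Applying $[X,Q]=sX-3mU$ to $s$ and to $N$ gives
\begin{align}
6am&=sL+(4-\ell)h-(2+\ell)c_1,\label{A}\\
6mN_u&=s^2-\gamma+6N^2-3ah+8m+3c_2.\label{B}
\end{align}
Applying $U$ to (\ref{A}) gives
\begin{equation}
6mb=a(6N+L)+(8-\ell)s.
\label{Ap}
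\end{equation}
Applying $X$ to (\ref{A}), and using (\ref{B}), gives
\begin{equation}
6a^2m+6ah-(16-5\ell)m=6N^2-LN-3s^2-5\gamma+9c_2+c_0.
\label{XA}
\end{equation}
Finally we apply $X$ to (\ref{B}), using $X(N_u)=a-bN-2aN_u$. The terms in
$hN_u$ cancel, and (\ref{B}) and (\ref{Ap}) remove $mN_u$ and $mb$. The result
is
\begin{multline}
(3a^2+4-\tfrac32\ell)h-16am\\
=a(6N^2+LN-s^2-5\gamma+9c_2)+(22-\ell)sN+3c_3-c_1.
\label{XB}
\end{multline}
Note that $N\ne0$, and hence $m\ne0$, because $XN+aN=s\ne0$.

\step{2} {\it The function $a$ depends on $u$.}
Suppose that $b=0$. Then $s=au+\cdots$ and $h=au^2+\cdots$ are polynomials in
$u$. By (\ref{A}), $m=\frac23u^2+\cdots$, and so $N=-\frac43u+\cdots$. The
coefficient of $u^2$ in $QN=\frac32h-sN$ gives $-\frac43a=\frac32a+\frac43a$,
which is false. So $b\ne0$.

Let $k$ be the field of meromorphic germs in $x$ and $t$, and let
$$
K=k(a,s,N,L,\gamma).
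$$
Since $U$ annihilates everything algebraic over $k$, the element $a$ is
transcendental over $k$. We can therefore solve (\ref{XA}) and (\ref{XB}) for
$m$ and $h$, because the determinant is a polynomial $18a^4+\cdots$ in $a$.
Hence $m,h\in K$, and then $N_u,b\in K$ by (\ref{B}) and (\ref{Ap}). By
(\ref{tab}), $U$ and $X$ are derivations of $K$.

\step{3} {\it The other generators are finite wherever $a$ is infinite.}

\begin{lemma}
Let $|\cdot|$ be a non-archimedean absolute value on $K$, trivial on $k$, with
$|a|>1$. Then $|s|$, $|N|$, $|L|$ and $|\gamma|$ are at most $1$.
\end{lemma}

\begin{proof}
Put $\theta=1/a$. Let $\mathcal P$ be the ring of polynomials in indeterminates
$s,N,L$ of weight 1 and $\gamma,c_0,c_1,\dots$ of weight 2, whose coefficients
are rational functions of $\theta$ over $\mathbb C$, regular at $\theta=0$. Call
a homogeneous element of $\mathcal P$ a \emph{relation} if it vanishes when our
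functions are substituted. Let $\equiv$ denote congruence modulo $\theta$ and
all the $c_j$.

By (\ref{XA}), (\ref{XB}) and (\ref{B}), the functions $ah$, $a^2m$ and $mN_u$
are represented by elements $y,z,w\in\mathcal P$ of weight 2, with
\begin{equation}
\begin{gathered}
3y\equiv6N^2+LN-s^2-5\gamma,\qquad6z\equiv-6N^2-3LN-s^2+5\gamma,\\
6w\equiv2s^2+4\gamma-LN.
\end{gathered}
\label{yzw}
\end{equation}
The derivations $\mathcal U=mU=\theta^2zU$ and $\mathcal X=amX=\theta zX$ act by
\begin{align*}
\mathcal U\theta&=-\tfrac16\theta[6N+L+(8-\ell)\theta s],&\mathcal UN&=w,\qquad
\mathcal Us=\theta z,\\
\mathcal X\theta&=\theta(z-w+\tfrac12\ell\theta^2z),&\mathcal XN&=-zN+\theta zs.
\end{align*}
By (\ref{tab}), their remaining values on the generators lie in
$\theta\mathcal P$. These formulae define homogeneous derivations of
$\mathcal P$ which carry relations to relations, and
\begin{equation}
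\mathcal U\equiv w\,\partial_N,\qquad\mathcal X\equiv-zN\,\partial_N.
\label{lead}
\end{equation}

Suppose the lemma is false. Extend the absolute value to the algebraic closure
of $K$, and let $\sigma$ be one of $s,N,L,\gamma^{1/2}$ of greatest absolute
value, so that $|\sigma|>1$. The residues of $s/\sigma$, $N/\sigma$, $L/\sigma$
and $\gamma/\sigma^2$ are not all zero, whereas those of $\theta$ and
$c_j/\sigma^2$ vanish. We thus obtain a non-zero point $(s,N,L,\gamma)$, over a
field of characteristic zero, at which every relation vanishes after reduction
modulo $\theta$ and the $c_j$. The rest of the proof takes place at this point.

From (\ref{A}) and the definition of $c_0$,
\begin{equation}
sL=0,\qquad L^2+2\ell\gamma=0.
\label{r0}
\end{equation}
We can compute $\mathcal U(a^2m)$, $\mathcal U(ah)$ and $\mathcal X(a^2m)$
either from (\ref{tab}) and (\ref{Ap}), or from (\ref{lead}). Comparing the
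results gives
\begin{gather}
\Pi:=z(N+\tfrac13L)-wz_N=0,\label{r1}\\
y(N+\tfrac16L)=wy_N,\qquad z(2w-2z-\tfrac12y)=-zNz_N.\label{r2}
\end{gather}
The polynomial $\Pi$ is cubic in $N$, with leading coefficient $-1$. For every
$i$, both $(w\partial_N)^i\Pi$ and $(zN\partial_N)^i\Pi$ vanish at our point. If
$w$ or $zN$ were non-zero there, induction would show that every
$\partial_N^i\Pi$ vanishes there, which is absurd for $i=3$. So $w=zN=0$.

It follows that $\gamma=\frac14LN-\frac12s^2$, and (\ref{yzw}) and (\ref{r2})
become
\begin{gather*}
12y=24N^2-LN+6s^2,\qquad-24z=24N^2+7LN+14s^2,\\
y(6N+L)=0,\qquad z(4z+y)=0.
\end{gather*}
If $N=0$, the last equation gives $s=0$. Then $\gamma=0$, and $L=0$ by
(\ref{r0}), so the point is zero. Hence $N\ne0$ and $z=0$. If $L=0$, then
$y=z=0$, which forces $N=0$. If $L\ne0$, then $s=0$ and $7L=-24N$, so neither
$y$ nor $6N+L$ vanishes. Each possibility is contradictory.
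\end{proof}

\step{4} {\it Expansion at a pole of $a$.}
Suppose that one of $s,N,L,\gamma$, say $f$, were algebraically independent of
$a$ over $k$. The total degree on $k(a,f)$ would then define an absolute value
with $|a|=|f|>1$. It would extend to $K$, contradicting the lemma. So $K$ is a
field of algebraic functions of one variable over $k$, and $a$, being
transcendental, has a pole.

Embed $K$ in $\bar k((\pi))$, where $\pi\in K$ is a local parameter at this
pole. The derivations $U$ and $X$ extend continuously, and act on $\bar k$ as
$0$ and $\partial_x$. By the lemma, $s$, $N$ and $L$ are finite. Also $s$ is not
constant, as $Us=a$, so $s=s_0+s'\pi^i+\cdots$ with $s'\ne0$ and $i\ge1$.

The series $1/U\pi=a^{-1}\partial_\pi s$ has order at least $i$. Its primitive
$\zeta$ without constant term therefore has order greater than $i$, and
$U\zeta=1$. We re-expand everything in Puiseux series in $\zeta$. Then
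$U=\partial_\zeta$ and $X=\partial_x+(X\zeta)\partial_\zeta$, where $\partial_x$
acts on the coefficients, and
$$
s=s_0+s_1\zeta^\mu+\cdots,\qquad N=N_1\zeta^\nu+\cdots,\qquad
0<\mu<1,\quad\nu\ge0,\quad s_1N_1\ne0.
$$

From $[U,X]=aU$ we get $U(X\zeta)=a$, so $X\zeta-s\in\bar k$. Since
$Xs=N-\frac12L$ is finite and $a$ is not, $X\zeta$ has no constant term. Thus
$X\zeta=s-s_0$. The equation $XN+aN=s$ now gives
\begin{equation}
s=(\mu+\nu)s_1N_1\zeta^{\mu+\nu-1}+\cdots.
\label{bal}
\end{equation}

Next, $m=m_0-N_1\zeta^{\nu+1}/(\nu+1)+\cdots$. In (\ref{Ap}), $b$ has order
$\mu-2$ and the right-hand side has order at least $\mu-1$, so $m_0=0$. With
(\ref{bal}), equation (\ref{Ap}) then becomes
\begin{equation}
aL+(8-\ell)s=6mb-6aN=-\frac{6\mu}{\nu+1}\,s\,[1+o(1)].
\label{fin}
\end{equation}
Hence $aL$ is finite. As $UL=\ell$, this means that $L=\ell\zeta$.

If $s_0\ne0$, we compare $XL=\ell(s-s_0)$ with $XL=\ell s$ and find $\ell=0$.
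Then $L=0$, and (\ref{fin}) gives $8=-6\mu/(\nu+1)$, which is impossible.

If $s_0=0$, then (\ref{bal}) gives $\nu=1$. But
$N=Xs+\frac12L=\mu s_1^2\zeta^{2\mu-1}+\cdots$, so $\nu=2\mu-1<1$.

Therefore \emph{Case 3.2.3 has no solutions}.

\case{3.2.4} $\xi=u$, $\beta=3$.
If $\phi_u\ne0$, then $Y$ is a polynomial of degree at most two in $p$. The
coefficients of $p^3$ and $p^2$ in (\ref{Y}) show in turn that $\phi_{uu}=0$ and
$2\phi_{xu}+L=0$, so $\ell=0$. The coefficient of $p$ shows that $Y=-L/3$ is
constant. Then (\ref{Y}) gives $\phi=0$, a contradiction.

So $\phi=\phi(x,t)$ and $R=Lp-V$, where $V=\phi-\phi_{xx}$. If $L=0$, the
criterion is $V=0$. Otherwise it is
$$
L(V_t+uV_x)+V(V-\ell\phi)=L^2\phi_x.
$$
For $\ell\ne0$ this splits into
$$
V_x=\ell\phi_x,\qquad\ell V_t+2\kappa V_x=0,\qquad V(V-\ell\phi)=0.
$$
Here $V=0$ implies $\phi=0$, so in any event $V=\ell\phi$. Thus $\phi$ is a
function of $x-2\kappa t/\ell$ with $\phi_{xx}+\alpha\phi=0$.

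For $\ell=0$ and $\kappa\ne0$ it splits into $V_x=0$ and
$V^2-2\kappa V_t=4\kappa^2\phi_x$. Hence $\phi_{xx}=0$, $\phi=V(t)$ and
$2\kappa\phi_t=\phi^2$.

\subsection{The complete list}

The cases above are exhaustive, and they prove the following.

\begin{theorem}\label{main}
If $\epsilon=0$, every nonclassical symmetry
$\partial_t+\xi\partial_x+\phi\partial_u$ of {\rm(\ref{eq})} is classical. If
$\epsilon=1$, such a vector field is a nonclassical symmetry if and only if it
is classical or belongs to one of the following families.
\begin{center}\rm
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
&Parameters&$\xi$&$\phi$\\\hline
(i)&$\alpha=0$, $\beta=-1$&$c_1(x-2\kappa t)+c_2$&$c_1(3u-2\xi-2\kappa)$\\
(ii)&$\alpha=-1$, $\beta=0$, $\kappa=0$&$f(t)$&$g(t)\e^x+h(t)\e^{-x}$\\
(iii)&$\alpha=-1$, $\beta\ne3$, $\kappa=0$&$u$&$0$\\
(iv)&$\alpha\ne-1$, $\beta=3$&$u$&$\Phi\bigl(x-2\kappa t/(1+\alpha)\bigr)$\\
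(v)&$\alpha=-1$, $\beta=3$, $\kappa\ne0$&$u$&$0$ or $-2\kappa/(t+c_1)$\\
(vi)&$\alpha=-1$, $\beta=3$, $\kappa=0$&$u$&$g(t)\e^x+h(t)\e^{-x}$
\end{tabular}
\end{center}
Here $c_1,c_2$ are arbitrary constants, $f,g,h$ are arbitrary functions, and
$\Phi$ is any solution of $\Phi''+\alpha\Phi=0$.
\end{theorem}

Families (i), (iii), (v) and (vi) are due to \cite{CMP}. So is (iv), except for
the non-constant $\Phi$ at $\alpha=0$. Family (ii) is not found there. The two
additions give the following reductions.

\medskip\noindent{\bf Reduction 3.1} $\alpha=-1$, $\beta=\kappa=0$.
This is the member $b=0$ of the $b$-family. For (ii), let $x_0'=f$,
$A_+'=g\e^{x_0}$ and $A_-'=h\e^{-x_0}$. Then
$$
u(x,t)=w(z)+A_+(t)\e^z+A_-(t)\e^{-z},\qquad z=x-x_0(t),
$$
and the reduced equation is $w'''=w'$. The resulting solutions have $u-u_{xx}$
constant, as one can also see directly from (\ref{eq}).

\medskip\noindent{\bf Reduction 3.2} $\alpha=0$, $\beta=3$.
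For (iv) with $\Phi(z)=c_1z+c_2$, the equation $R=0$ is $(u-2\kappa)u_x=\Phi$.
We obtain the travelling waves
$$
u(x,t)=2\kappa\pm(c_1z^2+2c_2z+c_3)^{1/2},\qquad z=x-2\kappa t.
$$

\section{Nonclassical contact symmetries}

We now allow $H(x,t,u,p)$ to be arbitrary, and suppose that $H_{pp}\ne0$. Then
$W\ne0$, and
\begin{gather*}
R/W=r+\epsilon H_{pp}q^2/W+\cdots,\qquad Qq=H_{pp}q^2+\cdots,\\
Qr=(3H_{pp}q+\cdots)r+H_{ppp}q^3+\cdots,
\end{gather*}
where the dots stand for lower powers of $q$. The coefficient of $q^3$ in
(\ref{crit}) gives
\begin{equation}
WH_{ppp}=\epsilon H_{pp}^2.
\label{q3}
\end{equation}

\subsection{$\epsilon=0$}

Again we may take $\kappa=0$. By (\ref{q3}), $H$ is quadratic in $p$, with
leading term $J=A(x,t,u)p^2\ne0$. The criterion says that
$$
uD^3H+rH+\beta(pD^2H+qDH)+\alpha(uDH+pH)=H_t+HH_u+H_pDH
$$
modulo $R$ and $DR$. Give $p$ and $q$ the weights 1 and 2. After $r$ is
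eliminated, the part of $D$ that raises weight is
$D_0=p\partial_u+q\partial_p-(\beta pq/u)\partial_q$. The terms of weight 5
state that $D_0$ annihilates
$$
u^\beta(D_0^2J+\beta qJ/u)=u^\beta[A_{uu}p^4+(5A_u-\beta A/u)p^2q+2Aq^2].
$$
The coefficient of $pq^2$ gives $3uA_u=\beta A$, and that of $p^3q$ then gives
$A_{uu}=0$. So $A=A_2(x,t)u^{\beta/3}$, with $\beta=0$ or $\beta=3$.

Put $v=u$ if $\beta=0$, and $v=\frac12u^2$ if $\beta=3$. In both cases the
equation and the side condition become
$$
v_{xxx}+\alpha v_x=g(v)v_t,\qquad v_t=\hat H=A_2v_x^2+A_1v_x+A_0,
$$
where $g=1/u$, and $A_1,A_0$ depend on $x$, $t$ and $v$. The criterion is now
$$
D^3\hat H+\alpha D\hat H=g'\hat H^2+g(\hat H_t+\hat H\hat H_v+\hat H_{v_x}D\hat H),
$$
with $v_{xxx}=g\hat H-\alpha v_x$. The coefficient of $v_{xx}^2$ gives
$2A_{2,x}+A_{1,v}=0$, and so $A_{1,vv}=0$. The coefficient of $v_x^2v_{xx}$
gives $10gA_2^2+6A_{1,vv}=4gA_2^2$. Hence $A_2=0$, a contradiction.

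\subsection{$\epsilon=1$}

Here (\ref{q3}) reads $WW_{pp}=W_p^2$. Therefore
$$
W=W_0\e^{jp},\qquad H=\phi-up+W/j,
$$
where $W_0\ne0$, $j\ne0$ and $\phi$ depend on $x$, $t$ and $u$. Let $R_0$, $Q_0$
and $\lambda_0=\phi_u-4p$ be the quantities associated with $\phi-up$. Then
$$
R/W=R_0/W+R_1,\qquad R_1=W^{-1}(D^2-1)(W/j)=r+jq^2+\cdots,
$$
and $R_1$ is a polynomial in $p,q,r$. The coefficients of $Q-Q_0$, and also
$\lambda-\lambda_0$, are $W$ times polynomials. Since $W^{-1}$, $1$ and $W$ are
linearly independent over such polynomials, (\ref{crit}) splits according to
powers of $W$.

The terms in $W^{-1}$ give
$$
Q_0R_0=(\lambda_0+Q_0W/W)R_0=(-jp^2+\cdots)R_0.
$$
But $Q_0$ raises the total degree in $p$ and $q$ by at most one, so $R_0=0$. The
terms in $W^0$ then give $Q_0R_1=\lambda_0R_1$. Now
$Q_0q=(\phi_u-3p)q+\cdots$ and $Q_0r=\lambda_0r-3q^2+\cdots$, so the coefficient
of $pq^2$ yields $-6j=-4j$. This contradicts $j\ne0$, and we have proved the
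following.

\begin{theorem}\label{contact}
If $u_t=H(x,t,u,u_x)$ defines a nonclassical symmetry of {\rm(\ref{eq})}, then
$H=\phi-\xi u_x$, with $\xi$ and $\phi$ as in Theorem~{\rm\ref{main}}.
\end{theorem}

\section{Nonclassical symmetries ($\tau=0$)}

The remaining first order side conditions are $u_x=\phi(x,t,u)$. With
$P=\phi_x+\phi\phi_u$, equation (\ref{eq}) becomes
\begin{equation}
(1-\epsilon P_u)u_t=\epsilon P_t+u(P_x+\phi P_u)+(\beta P+\alpha u-2\kappa)\phi.
\label{t0}
\end{equation}

\case{5.1} $\epsilon P_u\ne1$.
The determining equation is the compatibility condition of (\ref{t0}) and
$u_x=\phi$, so each of its solutions gives a one-parameter family of solutions
of (\ref{eq}). Conversely, a family $u=f(x,t;c)$ of solutions with $f_c\ne0$ and
$(f-\epsilon f_{xx})_c\ne0$ gives such a $\phi$, by eliminating $c$ from
$u_x=f_x$. This is the known ``no-go'' situation \cite{KP,ZL}: listing these
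symmetries amounts to solving (\ref{eq}), and we do not attempt it.

\case{5.2} $\epsilon=1$, $P=u-m(x,t)$.
With $\mu=\beta m+2\kappa$, equation (\ref{t0}) becomes
$$
m_t+um_x=[(1+\alpha+\beta)u-\mu]\phi.
$$
This contains no derivatives of $u$, so it must hold identically. If
$1+\alpha+\beta\ne0$, then $\phi$ is rational in $u$ and bounded as
$u\to\infty$, contrary to $P=u-m$. So $1+\alpha+\beta=0$.

Suppose that $\mu\ne0$. Then $\phi=Fu+G$ with $F=-m_x/\mu$ and $G=-m_t/\mu$, and
$$
F_t=G_x,\qquad F_x+F^2=1,\qquad G_x+FG=-m.
$$
The first two equations give $G_{xx}=-2FG_x$, so the $x$-derivative of the third
gives $G=(\mu-m)F$. Substituting this in the third yields $(\beta-1)F^2=1$. Thus
$F$ is constant, $F^2=1$ and $\beta=2$. But then $G_x=-\mu\ne0=F_t$.

Hence $\mu=0$ and $m$ is constant. The symmetries in this case are therefore
exactly the solutions of
$$
\phi_x+\phi\phi_u=u-m,\qquad m\ \text{constant},\qquad
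\beta m+2\kappa=0,\qquad1+\alpha+\beta=0.
$$
For $\beta\ne0$ they reflect the factorization of (\ref{eq}) found in \cite{GP}.
They are recorded in \cite{CMP}, where the last condition is printed as
$\alpha-\beta-1=0$.

\section{Discussion}

Theorems~\ref{main} and~\ref{contact} determine every nonclassical point or
contact symmetry of (\ref{eq}) whose side condition involves $u_t$. In
particular, all such symmetries of the FFCH and Rosenau-Hyman equations are
classical. The Degasperis-Procesi equation has in addition only family (iv), and
the Fornberg-Whitham equation only family (v).

The inconsistency in Case 3.2.3 depends on the lower order terms of (\ref{eq}).
If the term $u_t$ is dropped, the analogous case does have solutions. For
example, under $u_t+uu_x=cu^2$ the equation
$$
u_{xxt}+uu_{xxx}+u_xu_{xx}-2c^2uu_x=0
$$
becomes $(p-cu)(q-cp)=0$, and $Q$ preserves the equation $q=cp$. No argument
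using only the terms with three derivatives could therefore have settled the
case.

The proof needed only the five identities (\ref{A})--(\ref{XB}). Their further
consequences entered through their leading parts as $\phi_{uu}\to\infty$, and so
never had to be written out. The same device may be useful for other determining
systems in which elimination is defeated by expression swell.

\begin{thebibliography}{99}
\bibitem{AK} S.C. Anco and A.H. Kara, ``Symmetry invariance of conservation laws
of partial differential equations'', arXiv:1510.09154.
\bibitem{BC} G.W. Bluman and J.D. Cole, {\it J. Math. Mech.}, {\bf18},
1025--1042 (1969).
\bibitem{CH} R. Camassa and D.D. Holm, {\it Phys. Rev. Lett.}, {\bf71},
1661--1664 (1993).
\bibitem{Chev} C. Chevalley, {\sl Introduction to the Theory of Algebraic
Functions of One Variable}, American Mathematical Society (1951).
\bibitem{CM} P.A. Clarkson and E.L. Mansfield, {\it SIAM J. Appl. Math.},
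{\bf54}, 1693--1719 (1994).
\bibitem{CMP} P.A. Clarkson, E.L. Mansfield and T.J. Priestley, ``Symmetries of
a class of nonlinear third order partial differential equations'', {\it Math.
Comput. Modelling}, {\bf25}, 195--212 (1997); arXiv:solv-int/9609004.
\bibitem{CP} P.A. Clarkson and T.J. Priestley, {\it J. Nonlinear Math. Phys.},
{\bf6}, 66--98 (1999); arXiv:math/9901154.
\bibitem{DP} A. Degasperis and M. Procesi, in {\sl Symmetry and Perturbation
Theory}, World Scientific, 23--37 (1999).
\bibitem{FW} B. Fornberg and G.B. Whitham, {\it Phil. Trans. R. Soc. Lond. A},
{\bf289}, 373--404 (1978).
\bibitem{FF} B. Fuchssteiner and A.S. Fokas, {\it Physica}, {\bf D4}, 47--66
(1981).
\bibitem{GP} C. Gilson and A. Pickering, {\it J. Phys. A: Math. Gen.}, {\bf28},
2871--2888 (1995).
\bibitem{HS} D.D. Holm and M.F. Staley, {\it SIAM J. Appl. Dyn. Syst.}, {\bf2},
323--380 (2003).
\bibitem{KP} M. Kunzinger and R.O. Popovych, {\it J. Phys. A: Math. Theor.},
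{\bf41}, 505201 (2008); arXiv:0808.3577.
\bibitem{Lang} S. Lang, {\sl Algebra}, revised third edition, Chapter XII,
Springer, New York (2002).
\bibitem{Olver} P.J. Olver, {\it Proc. R. Soc. Lond. A}, {\bf444}, 509--523
(1994).
\bibitem{OR} P.J. Olver and P. Rosenau, {\it Phys. Lett.}, {\bf A114}, 107--112
(1986).
\bibitem{RH} P. Rosenau and J.M. Hyman, {\it Phys. Rev. Lett.}, {\bf70},
564--567 (1993).
\bibitem{Ros} M. Rosenlicht, ``Differential valuations'', {\it Pacific J.
Math.}, {\bf86}, 301--319 (1980).
\bibitem{WTC} J. Weiss, M. Tabor and G. Carnevale, {\it J. Math. Phys.},
{\bf24}, 522--526 (1983).
\bibitem{ZL} R.Z. Zhdanov and V.I. Lahno, {\it Physica}, {\bf D122}, 178--186
(1998).
\end{thebibliography}

\end{document}
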